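\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\gs{\sigma}
\newcommand\kk{\kappa}
\newcommand\gb{\bar g}
\newcommand\tc{t_{\mathrm c}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\pto{\overset{\mathrm{p}}{\longrightarrow}}
\newcommand\susq{\widehat\chi}

\begin{document}

\title{Critical behaviour of the half-restricted random graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 60C05, 82B43}

\begin{abstract}
In the half-restricted process, one end of each new edge is a uniformly
random vertex, and the other is chosen among the $gn$ vertices in the
smallest components. Its phase transition is discontinuous, and has been
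predicted to show power laws with exponents varying continuously with $g$.
We show that it does not. At the critical point, the proportion of vertices
in finite components of size at least $k$ is asymptotic to
$(1-g)/(2\log\log k)$. We also find the asymptotics of the giant component
and of the susceptibility, and show that the large subcritical components
have an explicit limiting size distribution that does not depend on $g$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The \emph{half-restricted process} with parameter $g\in(0,1)$ is a sequence
$G_0,G_1,\dots$ of random graphs on $n$ vertices, with $G_0$ empty. In each
step we join a uniformly random vertex to a vertex chosen, independently and
uniformly, from the $\lfloor gn\rfloor$ vertices that lie in the smallest
components. We write $L_1(G)$ for the order of the largest component of $G$,
and $N_k(G)$ for the number of vertices in components of order $k$. The
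\emph{susceptibility} is
\[
 \chi(G):=\frac1n\sum_{k\ge1}kN_k(G).
\]
We call $m/n$ the time of step $m$.

The process arose in the study of explosive percolation. Achlioptas, D'Souza
and Spencer \cite{ADS} conjectured that certain simple rules for choosing
between random edges make the giant component appear discontinuously.
Riordan and Warnke \cite{RW} proved that no such rule does. Panagiotou,
Sp\"ohel, Steger and Thomas \cite{PSST} introduced the half-restricted
process, and proved that here $L_1$ does jump, in $o(n)$ steps, from $o(n)$
to at least $(1-g-o(1))n$.

The nature of this transition was studied by Cho, Lee, Herrmann and Kahng
\cite{CLHK}, for a slight variant that they call the \emph{restricted
Erd\H os--R\'enyi model}. From simulations and a scaling ansatz they
concluded that it is a \emph{hybrid} transition. This means that at the
critical time $\tc$ the density of components of order $k$ decays as
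$k^{-\tau}$, and that just afterwards the giant component has density about
$m_0+r(t-\tc)^\beta$. They found $m_0>1-g$ and $\beta=\tau-2>0$, with $\tau$
varying continuously with $g$. For $g=1/2$, for instance, they report
$m_0=0.62\pm0.05$ and $\tau=2.18\pm0.04$. They also left open the analytic
determination of the exponent of the subcritical susceptibility. The model
has since become a basic example of a hybrid transition in a merging
process; see \cite{Choi}. We know of no published proof or disproof of these
predictions.

Here we determine the critical behaviour of both versions, and find that the
predicted power laws do not hold. Let $\rho_k(t)$, $\rho(t)$ and $\chi(t)$
be the limits of $N_k/n$, $L_1/n$ and $\chi$ at time $t$. We prove that, for
every $g\in(0,1)$, as $k\to\infty$ and $\eps\searrow0$,
\begin{align}
 \sum_{j\ge k}\rho_j(\tc)&\sim\frac{1-g}{2\log\log k},\label{i1}\\
 \rho(\tc+\eps)-(1-g)&\sim\frac{1-g}{2\log\log(1/\eps)},\label{i2}\\
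 \chi(\tc-\eps)&\sim 2v_*g\,\frac{\log\log(1/\eps)}{\eps},\label{i3}
\end{align}
where $v_*\approx1.22$ is an explicit absolute constant. See Theorems
\ref{Ttail}, \ref{Tsub} and \ref{Tsup}, and Section~\ref{Svar} for the
variant. In the language of exponents, $\tau=2$ and $\beta=0$, and the
susceptibility diverges with exponent $1$, whatever the value of $g$.

\begin{remark}
A heuristic calculation suggests why simulations indicate otherwise. Formal
differentiation of \eqref{i1} makes $\rho_k(\tc)/k$ proportional to
$1/(k^2\log k\,(\log\log k)^2)$. On a log--log plot, this has slope about
$-2.2$ at $k=10^4$. We do not prove asymptotics for the individual terms
$\rho_k(\tc)$.
\end{remark}

The constants in \eqref{i1}--\eqref{i3} depend on a precise description of
the process just before $\tc$. A proportion $1-g$ of the vertices then lie
in large components of comparable sizes, and we show in
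Theorem~\ref{Tprofile} that the distribution of these sizes has a universal
limit. The large components evolve by a \emph{min-driven coalescent}: the
smallest is repeatedly merged into another, chosen with probability
proportional to its size.

Min-driven models in which the partner is chosen uniformly go back to
Derrida, Godr\`eche and Yekutieli \cite{DGY}. Their convergence to
self-similar form was proved by Gallay and Mielke \cite{GM} and by Menon,
Niethammer and Pego \cite{MNP}, using an exact linearization. For other
choices of partner, Basdevant, Lauren\c cot, Norris and Rau \cite{BLNR}
proved hydrodynamic limits. We know of no linearization in our case, and
argue differently. We show in Section~\ref{Scoal} that moving the smallest
cluster first is the best way to keep the susceptibility small. This gives a
one-sided bound valid at all times, and a concavity argument gives the
opposite bound on average. Together these force self-similarity.

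\section{Preliminaries}\label{Sprel}

We fix $g\in(0,1)$ and put
\[
 \gb:=1-g,\qquad \kk:=\gb/g,\qquad \lambda:=1+1/g=\kk+2 .
\]
Constants may depend on $g$. An event holds \emph{whp} if its probability
tends to $1$ as $n\to\infty$, and $G_{tn}$ means $G_{\lfloor tn\rfloor}$. A
dot denotes a derivative in $t$.

\subsection{Small components}

Order the vertices by the sizes of their components, breaking ties by label.
The first $\lfloor gn\rfloor$ vertices are called \emph{restricted}. Write
$\rho_{\le k}:=\sum_{j\le k}\rho_j$, and define $\rho_{<k}$ similarly. Let
\[
 \nu_k:=\min(\rho_{\le k},g)-\min(\rho_{<k},g),
\]
and consider the equations
\begin{equation}\label{ode}
 \dot\rho_k=\frac kg\sum_{i+j=k}\rho_i\nu_j-k\rho_k-\frac kg\nu_k,
 \qquad \rho_1(0)=1,\quad\rho_k(0)=0\quad(k\ge2),
\end{equation}
which also appear in \cite{CLHK}. For every $K$, the first $K$ equations
form a closed system with a locally Lipschitz right-hand side. One step
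changes $N_k$ by at most $2k$. The conditional expectation of this change is
the right-hand side of \eqref{ode}, evaluated at $(N_j/n)_j$, plus $o(1)$.
These are the hypotheses of Wormald's differential equation method
\cite{Wormald}, which yields
\begin{equation}\label{nk}
 N_k(G_{tn})/n\pto\rho_k(t)
\end{equation}
for every $k$ and $t$. In particular, $\rho_k\ge0$, $\sum_k\rho_k\le1$, and
each $\rho_{<k}$ is non-increasing. Note also that
$\dot\rho_k\ge-\lambda k\rho_k$.

Define
\[
 \theta_t(k):=\max\bigl(g-\rho_{<k}(t),0\bigr),\qquad
 Y_t(k):=\sum_{j<k}j\rho_j(t).
\]
Thus $\theta_t(k)$ is the density of restricted vertices in components of
order at least $k$. It is non-decreasing in $t$ and non-increasing in $k$.
Once $\rho_{<k}\le g$, we have $\nu_j=\rho_j$ for $j<k$, and summing
\eqref{ode} gives
\begin{equation}\label{flux}
 \dot\theta_t(k)=\sum_{j<k}j\rho_j\Bigl(\kk+\frac2g\theta_t(k-j)\Bigr).
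\end{equation}
In particular, from then on,
\begin{equation}\label{flux2}
 \kk Y_t(k)\le\dot\theta_t(k)\le\lambda Y_t(k).
\end{equation}

\subsection{The susceptibility}

Let $\tc:=\inf\{t:\sum_k\rho_k(t)\le g\}$. For $t<\tc$, put
\[
 \alpha(t):=\min\{k:\rho_{\le k}(t)\ge g\},\qquad
 \xi(t):=\sum_kk\nu_k(t)=\sum_{k\le\alpha(t)}\theta_t(k).
\]
Both are non-decreasing. Put also $\chi:=\sum_kk\rho_k$ and
$\chi_2:=\sum_kk^2\rho_k$.

As long as $\alpha\le K$, equation \eqref{ode} bounds the derivative of
$\sum_{k\le L}k^p\rho_k$ by $C_{p,K}$ times this sum, uniformly in $L$. So
all moments stay bounded on bounded time intervals, and we may sum
\eqref{ode} against weights of polynomial growth. For $t<\tc$ we obtain
$\sum_k\rho_k=1$ and $\sum_k\rho_k/k=1-t$; hence $\tc\le1$. Moreover,
$\alpha(t)\to\infty$ as $t\nearrow\tc$, since otherwise the moment bounds
would give $\sum_k\rho_k(\tc)=1$. We obtain in the same way
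\begin{equation}\label{mom}
 \dot\chi=\frac2g\,\xi\chi,\qquad
 \dot\chi_2\le\frac3g\,\xi(\chi_2+\alpha\chi).
\end{equation}
Finally, $\psi(t,s):=\sum_k\rho_k(e^{-sk}-1+sk)/k$ satisfies
\begin{equation}\label{psit}
 \dot\psi=\frac1g\,\partial_s\psi\,\sum_j\nu_j(1-e^{-sj}).
\end{equation}

Using a differential equation for the susceptibility to find a threshold is
a familiar method; see Spencer and Wormald \cite{SW}. We use the
susceptibility as a clock, setting
\[
 \gs:=\tfrac12\log\chi(t),\qquad\text{so that}\qquad
 \dd\gs=\xi\dd t/g.
\]
Since $\chi\ge\gb\alpha$, this maps $[0,\tc)$ onto $[0,\infty)$. The next
lemma, with $a=\alpha$ and $c_0=\gb$, shows that
\begin{equation}\label{nogap}
 \alpha\asymp\chi=e^{2\gs}\qquad\text{and}\qquad\chi_2=O(\chi^2).
\end{equation}

\begin{lemma}\label{Lgap}
Let $a$, $\chi$ and $\chi_2$ be positive functions of $\gs\ge0$, with $a$
non-decreasing and $\chi=\chi(0)e^{2\gs}$. Suppose that $c_0a\le\chi$ for
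some $c_0>0$, that $\chi^2\le\chi_2$, and that
$\mathrm d\chi_2/\mathrm d\gs\le3\chi_2+3a\chi$. Then $\chi_2=O(\chi^2)$ and
$\liminf a/\chi>0$.
\end{lemma}

\begin{proof}
The ratio $w:=\chi_2/\chi^2$ satisfies
$\mathrm dw/\mathrm d\gs\le-w+3a/\chi$. Let $\eta\le1/c_0$ be the value of
$a/\chi$ at $\gs$. Its value at $\gs-y$ is at most
$\min(1/c_0,\eta e^{2y})$, so
\[
 1\le w(\gs)\le w(0)e^{-\gs}
   +3\int_0^\infty e^{-y}\min(1/c_0,\eta e^{2y})\dd y
 \le w(0)e^{-\gs}+6\sqrt{\eta/c_0}.
\]
Both claims follow.
\end{proof}

\subsection{The giant component}

For $t\ge\tc$, let $\rho(t):=1-\sum_k\rho_k(t)=\gb+\theta_t(\infty)$, where
$\theta_t(\infty):=\lim_k\theta_t(k)$. Let $\susq(t):=\sum_kk\rho_k(t)$, the
susceptibility of the finite components. The merging and survival arguments
in the next two proofs are adapted from \cite{PSST} and \cite{RW}.

\begin{lemma}\label{Lgiant}
If $t<\tc$, then $\chi(G_{tn})\pto\chi(t)$ and $L_1(G_{tn})/n\pto0$. If
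$t>\tc$, then $L_1(G_{tn})/n\pto\rho(t)$.
\end{lemma}

\begin{proof}
Let $t<\tc$ and choose $K$ with $\rho_{\le K}(t)>g$. Whp, up to step $tn$,
all restricted vertices lie in components of order at most $K$. While this
is so, a step multiplies $\sum_kk^2N_k$ by at most $1+C_K/n$ in conditional
expectation. Hence $\sum_kk^2N_k(G_{tn})/n$ is bounded in probability, and
the first two claims follow from \eqref{nk}.

Integrating \eqref{flux2} and letting $k\to\infty$ gives, for
$\tc\le t'<t$,
\begin{equation}\label{growth}
 \kk\int_{t'}^t\susq\le\rho(t)-\rho(t')\le\lambda\int_{t'}^t\susq .
\end{equation}
So $\susq$ is integrable and $\rho$ is continuous. Since $\susq\ge\rho_1>0$,
also $\rho(t)>\gb$ for $t>\tc$.

Now fix $\tc<t'<t$, $0<\eta<(\rho(t')-\gb)/2$ and $k>2/(\eta^2(t-t'))$. Call
a component big if it has at least $k$ vertices. At most $n/k$ steps join
two big components, because each such step reduces $\sum_C\min(|C|,k)$ by
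$k$, and no step increases this sum over components.

Whp, from step $t'n$ on, at least $(\rho(t')-\eta)n$ vertices lie in big
components, and at least $\eta n$ of these are restricted. While
$L_1\le(\rho(t')-2\eta)n$, each step therefore joins two big components with
probability at least $\eta^2$. Hence whp $L_1(G_{tn})>(\rho(t')-2\eta)n$. Let
$\eta\to0$ and $t'\to t$. The matching upper bound follows from \eqref{nk}.
\end{proof}

\begin{lemma}\label{Ljump}
For $t<\tc$ and $k\ge1$,
\begin{equation}\label{count}
 k\,\theta_t(k)\,(\tc-t)\le1/\kk .
\end{equation}
Furthermore, $\theta_{\tc}(k)\to0$ as $k\to\infty$. Consequently
$\theta_{\tc}(k)=\sum_{j\ge k}\rho_j(\tc)$, and $\xi=o(\alpha)$ as
$t\nearrow\tc$.
\end{lemma}

\begin{proof}
The sum $\sum_j\rho_j\min(1,k/j)$ lies in $[0,1]$, and has derivative
\[
 \frac1g\sum_{i,j}\rho_i\nu_j\bigl(\min(i+j,k)-\min(i,k)-\min(j,k)\bigr)
 \le-\kk k\,\theta_t(k).
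\]
Since $\theta_t(k)$ is non-decreasing in $t$, this proves \eqref{count}.

Fix $L$ and take $t=\tc-L/k$. By \eqref{count} and
$\dot\rho_j\ge-\lambda j\rho_j$,
\[
 \theta_{\tc}(k)\le\frac1{\kk L}
 +\sum_{j<k}\bigl(e^{\lambda Lj/k}-1\bigr)\rho_j(\tc).
\]
The sum tends to $0$ as $k\to\infty$, by dominated convergence, and $L$ is
arbitrary. Thus $\theta_{\tc}(k)\to0$, that is, $\sum_j\rho_j(\tc)=g$. For
the last claim, use $\xi\le\sum_{k\le\alpha}\theta_{\tc}(k)$.
\end{proof}

\section{Min-driven coalescence}\label{Scoal}

A \emph{state} is a probability measure $\pi$ on $(0,\infty)$. We think of it
as the law of the size of the cluster containing a random point. Put
\[
 N(\pi):=\int x^{-1}\dd\pi,\qquad \chi(\pi):=\int x\dd\pi,\qquad
 \chi_2(\pi):=\int x^2\dd\pi,
\]
so that $N$ is the number of clusters per unit mass, and $\chi N\ge1$. Let
\[
 \psi_\pi(s):=\int\frac{e^{-sx}-1+sx}{x}\dd\pi(x),\qquad s\ge0.
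\]
Then $1-\psi'_\pi$ is the Laplace transform of $\pi$. Since $\psi_\pi$ is
convex, weak convergence of states is equivalent to pointwise convergence of
these functions. We have $s-\psi_\pi(s)\nearrow N$ as $s\to\infty$, and
\begin{equation}\label{ends}
 0\le s-\psi_\pi(s)\le N,\qquad
 |\psi_\pi(s)-\chi s^2/2|\le\chi_2s^3/6.
\end{equation}
A state is \emph{admissible} if $\chi_2<\infty$ and its support is bounded
away from $0$.

Let $f(s,a):=(1-e^{-sa})/a$. A \emph{flow} on an interval is a family of
states $\pi_\gs$, together with a positive non-decreasing function $a(\gs)$,
such that $\pi_\gs$ is supported on $[a(\gs),\infty)$ and
$\psi_\gs:=\psi_{\pi_\gs}$ satisfies
\begin{equation}\label{flow}
 \partial_\gs\psi_\gs(s)=f(s,a(\gs))\,\psi_\gs'(s)
\end{equation}
in integrated form. We identify functions $a$ that agree almost everywhere.
Multiplying all sizes by a constant takes flows to flows, and preserves
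$\chi N$.

Equation \eqref{flow} says that $\psi_\gs(S(\gs))$ is constant along the
\emph{characteristics}
\begin{equation}\label{char}
 \mathrm dS/\mathrm d\gs=-f(S,a(\gs))\in[-S,0].
\end{equation}
Let $s\to\infty$ in \eqref{flow}, and expand the characteristics at $s=0$.
This shows that, from an admissible state onwards,
\begin{equation}\label{flowmom}
 \frac{\mathrm dN}{\mathrm d\gs}=-\frac1a,\qquad
 \frac{\mathrm d\chi}{\mathrm d\gs}=2\chi,\qquad
 \frac{\mathrm d\chi_2}{\mathrm d\gs}=3\chi_2+3a\chi .
\end{equation}

We call a flow on $\mathbb R$ \emph{regular} if $\chi=e^{2\gs}$,
$\chi_2\le Ce^{4\gs}$ and $a\ge ce^{2\gs}$ for some constants $c,C>0$. Define
\begin{equation}\label{Phi}
 \Phi(z):=z\exp\Bigl(-\int_z^\infty
 \frac{1-e^{-y}}{y\,(2y-1+e^{-y})}\dd y\Bigr),\qquad
 v_*:=\lim_{z\searrow0}\frac{\Phi(z)}{z^2}.
\end{equation}

\begin{theorem}\label{Trigid}
There is a state $\pi^*$, supported on $[1,\infty)$, with
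$\psi_{\pi^*}=\Phi$. There is exactly one regular flow. It is given by
\[
 a(\gs)=\frac{e^{2\gs}}{2v_*},\qquad
 \psi_\gs(s)=\frac{\Phi(sa(\gs))}{a(\gs)};
\]
that is, $\pi_\gs$ is $\pi^*$ dilated by $a(\gs)$.
\end{theorem}

The proof needs four lemmas and a compactness argument, which we describe
first. Suppose that a sequence $(\pi^l_\gs,a^l)$ has the monotonicity and
support properties of a flow. Suppose further that, on compact intervals,
the $a^l$ are bounded away from $0$ and $\infty$, and the integrated form of
\eqref{flow} holds with an error tending to $0$. By the theorems of Helly
and Arzel\`a--Ascoli, along a subsequence $a^l$ converges almost everywhere
and $\psi^l_\gs(s)$ converges locally uniformly. By convexity the
$s$-derivatives converge for $s>0$, so the limit satisfies \eqref{flow}.
Taking $a$ left-continuous, we obtain a flow, provided that no mass escapes
to infinity.

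\subsection{Finite systems}

\begin{lemma}\label{Lunique}
An admissible state is the initial state of at most one flow on a given
interval $[0,\gs_1]$.
\end{lemma}

\begin{proof}
Use $r:=\int_0^\gs\mathrm d\gs'/a$ as time, and put
$n_r(\mathrm dx):=x^{-1}\pi_r(\mathrm dx)$. Inverting the Laplace transform
in \eqref{flow} gives
\[
 \partial_rn_r=\delta_{a(r)}*(xn_r)-xn_r-\delta_{a(r)}.
\]
Let $a_0>0$ be a lower bound for $a$. The first term on the right puts no
mass on $(0,2a_0)$. On this interval, therefore,
\[
 e^{xr}n_r=n_0-\int_0^re^{a(u)u}\delta_{a(u)}\dd u .
\]
The left-hand side is non-negative and vanishes below $a(r)$, while the
measure subtracted lives on $(0,a(r)]$. So, while $a(r)<2a_0$, this measure
is the lowest part of $n_0$ with total mass $w(r):=\int_0^re^{a(u)u}\dd u$.
Hence $a(r)=Q(w(r))$ almost everywhere, where $Q$ is the quantile function
of $n_0$.

The inverse function $r(w)$ thus solves $\mathrm dr/\mathrm dw=e^{-Q(w)r}$
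with $r(0)=0$, and this equation has a unique solution. The phase $a<2a_0$
ends exactly when $w$ reaches $n_0((0,2a_0))$. So $a$ is determined
throughout this phase, and $a$ determines $\psi$ by \eqref{char}. Now repeat
with $2a_0$ in place of $a_0$, and so on.
\end{proof}

A \emph{system} is a finite collection of clusters with positive sizes. We
write $m$ for its total size. Its state gives mass $x/m$ to the point $x$
for each cluster of size $x$. In a \emph{move} we select a cluster, pay its
size, and merge it into one of the other clusters, chosen with probability
proportional to size. The \emph{greedy} strategy always selects a smallest
cluster.

\begin{lemma}\label{Lgreedy}
For any system with more than $l$ clusters, the greedy strategy minimizes
the expected total cost of $l$ moves.
\end{lemma}

\begin{proof}
We use induction on $l$ and an interchange argument, as in scheduling
theory. The case $l=1$ is clear, so let $l\ge2$. Let $X$ be a smallest
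cluster, of size $x$, and let $Y$ be another cluster, of size $y\ge x$.
Consider two strategies.
\begin{itemize}
\item[(A)] Select $Y$. Then select $X$, unless $Y$ was merged into it. Then
play greedily.
\item[(B)] Select $X$. Then select $Y$, unless $X$ was merged into it. Then
play greedily.
\end{itemize}
By the induction hypothesis, (A) is optimal among the strategies that begin
with $Y$, and the greedy strategy is at least as good as (B). So it suffices
to show that (B) is at least as good as (A).

Take independent points $p_X$ and $p_Y$, uniform in the mass outside $X$ and
outside $Y$ respectively. Use them in both strategies as the targets of $X$
and $Y$. Let $V$ be the expected cost of $l-1$ greedy moves from the system
in which $X$ and $Y$ have been merged. Let $V+D$ be the corresponding cost
if the first of these moves must select $X\cup Y$. By the induction
hypothesis, $D\ge0$.

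If $p_X\notin Y$ and $p_Y\notin X$, both strategies pay $x+y$ and reach the
same system. In the other cases the conditional expected costs are as
follows, where $c:=(m-x-y)/((m-x)(m-y))$.
\[
\begin{array}{l|c|c|c}
 &\text{probability}&\text{(A)}&\text{(B)}\\\hline
 p_X\in Y,\ p_Y\in X& xy/((m-x)(m-y)) &y+V&x+V\\
 p_X\in Y,\ p_Y\notin X&cy&V+D&x+V\\
 p_X\notin Y,\ p_Y\in X&cx&y+V&V+D
\end{array}
\]
The first row favours (B). The other two contribute
\[
 cy(D-x)+cx(y-D)=c(y-x)D\ge0
\]
to the excess of (A) over (B).
\end{proof}

\begin{lemma}\label{Llln}
Let $\pi$ be admissible. There is a flow on $[0,\infty)$ starting at $\pi$.
For $0<q<N(\pi)$, let $\Sigma(\pi,q)$ be the time at which this flow has
$N=q$.

Consider systems with $m\to\infty$, all sizes at least $a_0>0$, and states
tending to $\pi$. If the greedy strategy is run until $\lceil qm\rceil$
clusters remain, then its expected cost is $(\Sigma(\pi,q)+o(1))m$.
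\end{lemma}

\begin{proof}
Let $a^m(r)$ be the smallest size after $\lfloor rm\rfloor$ moves. It is
non-decreasing in $r$, and lies in $[a_0,1/q]$. Merging clusters of sizes
$x$ and $x'$ increases $\psi(s)$ by $(1-e^{-sx})(1-e^{-sx'})/m\le1/m$. The
conditional expectation of this increase is
\[
 \bigl(1-e^{-sa^m}\bigr)\bigl(\psi'(s)+O(1/m)\bigr)/m .
\]
By Doob's inequality, the integrated form of
$\partial_r\psi=(1-e^{-sa^m})\psi'$ holds with an error that tends to $0$ in
probability.

Given any subsequence, pass to a further one along which this convergence is
almost sure for all rational $s$. Apply the compactness argument to each
outcome, with $\mathrm d\gs=a\dd r$. By \eqref{char}, every limit satisfies
$\psi_\gs(s)\le\psi_\pi(e^\gs s)=o(s)$ as $s\to0$, so no mass escapes. Thus
every limit is a flow starting at $\pi$, and by Lemma~\ref{Lunique} there is
only one.

The cost divided by $m$ is bounded, and tends in probability to
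$\int a\dd r=\Sigma(\pi,q)$. Finally, $N\ge1/\chi$ shows that
$\Sigma(\pi,q)\to\infty$ as $q\to0$, so the flow exists for all time.
\end{proof}

By approximating each state by a large system, we see from
Lemma~\ref{Llln} that $\Sigma(\pi,q)$ is continuous under weak convergence
of admissible states with a common positive lower bound on their supports.
We write
\[
 \Xi(\pi,q):=\chi(\pi)e^{2\Sigma(\pi,q)}
\]
for the susceptibility of the flow from $\pi$ at the time when $N=q$.

\subsection{Comparing flows}

Let $p:[0,\infty)\to[0,1]$ be continuous, with $\mu:=\int p\dd\pi<1$. Define
$\varphi=\varphi(s)\ge0$ by
\begin{equation}\label{prune}
 s=\varphi-\int p(x)\frac{1-e^{-x\varphi}}x\dd\pi(x).
\end{equation}
The right-hand side has derivative in $[1-\mu,1]$, so $\varphi$ is well
defined.

\begin{lemma}\label{Lprune}
If $\pi$ is admissible, then there is an admissible state $\pi^p$ with
$\psi_{\pi^p}=\psi_\pi\circ\varphi$ and $\chi(\pi^p)=\chi(\pi)/(1-\mu)^2$.
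If $p=1$ on $[0,1]$, then $\pi^p$ is supported on $[1,\infty)$. Moreover,
\[
 \Xi(\pi,q)\le\Xi(\pi^p,q),\qquad 0<q<N(\pi^p).
\]
\end{lemma}

\begin{proof}
Take systems converging to $\pi$ as in Lemma~\ref{Llln}. Mark some clusters,
in such a way that the marked part of the state converges to $p\dd\pi$.
Number the clusters, marked ones first, and let $x_1,x_2,\dots$ be their
sizes. A merged cluster keeps the number of the receiving cluster. We select
the marked clusters in order, and then play greedily.

As in a P\'olya urn, the share of cluster $i$ in the total size of the
clusters numbered $i$ or higher is a martingale until move $i$. So move $i$
has expected cost $mx_i/(m-x_1-\dots-x_{i-1})$. Summing, the expected cost
of the first phase is at most $m(\log\frac1{1-\mu}+o(1))$.

We next identify the state after this phase. Let every marked cluster
propose an independent uniform point as its target. The proposal must be
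redrawn if it lies in the cluster being moved. The expected number of
proposals affected is the expected cost divided by $m$, which is $O(1)$.
Changing one target changes the final sizes of at most two unmarked
clusters. So we may use the original proposals when computing the limiting
proportions of clusters of the various sizes.

The clusters whose proposals lead, in one or more steps, to a given unmarked
cluster of size $x$ are then described in the limit by a branching process.
It starts with an individual of size $x$, and the sizes of the children of
an individual of size $y$ form a Poisson process with intensity
$y\,p(z)z^{-1}\pi(\mathrm dz)$. Since $\mu<1$, the process is finite, and
its total size has mean $x/(1-\mu)$. By \eqref{prune}, the Laplace transform
of the total size is $e^{-x\varphi(s)}$.

The explorations from two different clusters are asymptotically independent,
so the proportions converge in probability. The limit has total mass
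$\int(1-p)\dd\pi/(1-\mu)=1$. Hence the states converge in probability to a
state $\pi^p$, with
\[
 \psi_{\pi^p}(s)=s-\int(1-p(x))\frac{1-e^{-x\varphi}}x\dd\pi(x)
 =\psi_\pi(\varphi(s)).
\]
Differentiating at $0$ gives the claims about moments. The claims about the
support hold because unmarked clusters can only grow.

Lemmas \ref{Lgreedy} and \ref{Llln} now give
$\Sigma(\pi,q)\le\log\frac1{1-\mu}+\Sigma(\pi^p,q)$, which is the required
inequality.
\end{proof}

The first step of the next proof erases the past of a regular flow. It rests
on the familiar attraction of the additive coalescent to its Brownian
solution; compare \cite{AP,MP}.

\begin{proof}[Proof of Theorem~\ref{Trigid}]
\emph{Step 1: a universal upper bound.}
Let $\gamma$ be the Gamma law with Laplace transform $(1+2s)^{-1/2}$. Then
$\chi(\gamma)=1$ and $\psi_\gamma(s)=w^2/2$, where $w\ge0$ solves
$w+w^2/2=s$. Put $p_0(x):=\min(1,\max(2-x,0))$. Define $\varphi_0$ by
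\eqref{prune}, with $\gamma$ and $p_0$ in place of $\pi$ and $p$. The
function $\psi_\gamma\circ\varphi_0$ is analytic at $0$.

Consider any admissible states $\pi$ with $\eta^2:=\chi(\pi)\to0$ and
$\chi_2(\pi)=O(\eta^4)$. Apply Lemma~\ref{Lprune} with the constant function
$p=1-\eta$. The resulting state $\pi'$ has $\chi(\pi')=1$. Equation
\eqref{prune} reads $s=\eta\varphi+(1-\eta)\psi_\pi(\varphi)$, and
\eqref{ends} gives $\psi_\pi(\varphi)=(\eta\varphi)^2/2+O(\eta)$ for fixed
$s$. Hence $\pi'\to\gamma$.

Apply the lemma again, to $\pi'$ and $p_0$, and call the result $\pi''$. Then
$\pi''$ is supported on $[1,\infty)$, and
$\psi_{\pi''}\to\psi_\gamma\circ\varphi_0$. So $\pi''$ tends to an
admissible state $\pi^\circ$ that does not depend on the states $\pi$ we
started from. Also $\chi(\pi'')\to\chi(\pi^\circ)$, both being given by the
formula in Lemma~\ref{Lprune}. Therefore
\begin{equation}\label{erase}
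 \limsup\Xi(\pi,q)\le\Xi(\pi^\circ,q),\qquad0<q<N(\pi^\circ).
\end{equation}

Let $v:=\inf_qq\,\Xi(\pi^\circ,q)\ge1$. This is the infimum of $\chi N$ along
the flow from $\pi^\circ$. We claim that
\begin{equation}\label{upper}
 \chi N\le v\quad\text{at all times, for every regular flow.}
\end{equation}
Indeed, fix a time, and fix $q<N(\pi^\circ)$. After a dilation and a shift
of time, we may assume that $N=q$ at the chosen time. By
Lemma~\ref{Lunique}, the susceptibility at that time equals
$\Xi(\pi_\gs,q)$ for all earlier $\gs$. Let $\gs\to-\infty$ and use
\eqref{erase}. This gives $\chi N\le q\,\Xi(\pi^\circ,q)$, and \eqref{upper}
follows.

\emph{Step 2: a self-similar flow.}
Lemma~\ref{Lgap} applies to the flow from $\pi^\circ$, by \eqref{flowmom}.
Take $\gs_l\to\infty$, shift time by $\gs_l$, and divide all sizes by the
susceptibility at time $\gs_l$. By compactness, a subsequence converges to a
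regular flow. The bounds on $\chi_2$ and $a$ ensure that $\chi$ and $N$
converge too. So the limit has $\chi N\ge v$, and hence $\chi N=v$ by
\eqref{upper}.

We mark this flow with a star. We have $N^*=ve^{-2\gs}$, and so
$a^*=e^{2\gs}/(2v)$ by \eqref{flowmom}.

For any regular flow, a characteristic satisfies $S(\gs)=O(e^{-\gs})$ as
$\gs\to-\infty$. By \eqref{ends}, the value of $\psi$ along it is therefore
$\lim_{\gs\to-\infty}e^{2\gs}S(\gs)^2/2$. Thus a regular flow is determined
by $a$. It follows that the starred flow is invariant under dilations
combined with shifts of time. In other words,
$\psi^*_\gs(s)=F(sa^*)/a^*$ for some function $F$.

Now \eqref{flow} becomes $2(zF'-F)=(1-e^{-z})F'$, and $F(z)\sim z$ as
$z\to\infty$. Hence $F=\Phi$. Near $0$ we have
$F(z)\sim\chi z^2/(2a^*)=vz^2$, so $v=v_*$.

\emph{Step 3: uniqueness.}
Let $(\pi_\gs,a)$ be any regular flow, and let $S$ be one of its
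characteristics with $S>0$. Put $z:=Sa^*$ and
\[
 H:=\Phi'(z)\bigl(1-(1+z)e^{-z}\bigr).
\]
By \eqref{char}, $\mathrm d\log z/\mathrm d\gs\ge1$. Since $\Phi$ is convex
and increasing, $H$ is strictly increasing in $\gs$.

The function $w\mapsto f(S,1/w)=w(1-e^{-S/w})$ is concave, and its
derivative at $w=1/a^*$ is $1-(1+z)e^{-z}$. Therefore
\begin{equation}\label{jensen}
 \frac{\mathrm d}{\mathrm d\gs}\psi^*_\gs(S)
 =\Phi'(z)\bigl(f(S,a^*)-f(S,a)\bigr)
 \ge H\Bigl(\frac1{a^*}-\frac1a\Bigr)
 =H\,\frac{\mathrm d(N-N^*)}{\mathrm d\gs}.
\end{equation}

We integrate this over $\mathbb R$. By \eqref{ends}, the difference
$\psi^*_\gs(S)-\psi_\gs(S)$ tends to $0$ as $\gs\to\pm\infty$. Since
$\psi_\gs(S)$ is constant, the left-hand side integrates to $0$.

Further, $H(N-N^*)\to0$ at both ends. Indeed, $N$ and $N^*$ are
$O(e^{-2\gs})$, while $H\le1$ always, and $H=O(z^3)=O(e^{3\gs})$ as
$\gs\to-\infty$. Integration by parts thus gives
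\[
 \int_{-\infty}^\infty(N^*-N)\dd H\le0 .
\]
But $N\le N^*$ everywhere by \eqref{upper}. Hence $N=N^*$, so $a=a^*$, and
the two flows coincide.
\end{proof}

The compactness argument of Step 2 applies to any admissible initial state.
It gives the following result, which we do not need later.

\begin{corollary}
For the flow from any admissible state, $a\sim\chi/(2v_*)$ as
$\gs\to\infty$. After all sizes are divided by $a(\gs)$, the state $\pi_\gs$
converges to $\pi^*$.\qed
\end{corollary}

\section{Main results}\label{Smain}

We return to the half-restricted process, and first describe its large
components just before the transition.

\begin{theorem}\label{Tprofile}
As $t\nearrow\tc$, we have $\chi(t)\sim2v_*\gb\,\alpha(t)$, and
\[
 \sum_k\rho_k(t)\,\delta_{k/\alpha(t)}\to g\,\delta_0+\gb\,\pi^*
\]
weakly.
\end{theorem}

\begin{proof}
Take any sequence $\gs_l\to\infty$, and put $b_l:=e^{2\gs_l}/\gb$.
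Evaluating $\rho_k$, $\nu_k$ and $\alpha$ at clock time $\gs_l+\gs$, define
\[
 \pi^l_\gs:=\gb^{-1}\sum_k(\rho_k-\nu_k)\,\delta_{k/b_l},\qquad
 a^l(\gs):=\alpha/b_l .
\]
Then $\pi^l_\gs$ is a state supported on $[a^l(\gs),\infty)$. By
\eqref{nogap} and Lemma~\ref{Ljump}, uniformly for $\gs$ in compact sets,
\[
 \xi/b_l\to0,\qquad\chi(\pi^l_\gs)\to e^{2\gs},\qquad
 \chi_2(\pi^l_\gs)\le Ce^{4\gs},\qquad a^l(\gs)\asymp e^{2\gs},
\]
with constants that do not depend on the compact set.

Let $\psi^l_\gs(s):=(b_l/\gb)\,\psi(t,s/b_l)$, where $t$ corresponds to clock
time $\gs_l+\gs$. For bounded $s$, this function and its $s$-derivative
differ from those of $\psi_{\pi^l_\gs}$ by $O(\xi/b_l)$. By \eqref{psit},
\[
 \partial_\gs\psi^l_\gs(s)
 =\partial_s\psi^l_\gs(s)\sum_j\frac{j\nu_j}{\xi}\,f(s,j/b_l).
\]
Since $|\partial_af|\le s^2/2$, replacing $j/b_l$ by $a^l$ here causes an
integrated error, over a compact interval, of at most $s^2/2$ times
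\[
 \int\sum_j\frac{j\nu_j}\xi\,\frac{\alpha-j}{b_l}\dd\gs
 =\frac1{gb_l}\int\sum_{k\le\alpha(t)}Y_t(k)\dd t
 \le\frac1{g\kk b_l}\sum_{k\le C'b_l}\theta_{\tc}(k).
\]
We used \eqref{flux2} in the last step. The right-hand side tends to $0$ by
Lemma~\ref{Ljump}.

Hence every subsequence has a further subsequence converging to a regular
flow. By Theorem~\ref{Trigid}, the limit is always the self-similar flow.
Its function $a$ is continuous, so $a^l(0)\to1/(2v_*)$, and $\pi^l_0$ tends
to $\pi^*$ dilated by $1/(2v_*)$. Finally,
$\sum_k\nu_k\delta_{k/\alpha}\to g\delta_0$, since $\xi=o(\alpha)$.
\end{proof}

Our next aim is the tail of the critical distribution.

\begin{theorem}\label{Ttail}
As $k\to\infty$,
\[
 \sum_{j\ge k}\rho_j(\tc)\sim\frac{1-g}{2\log\log k}.
\]
\end{theorem}

Throughout the rest of this section, $\eps:=\tc-t$. The idea is as follows. A
restricted component of order $j$ is absorbed into a large one at rate about
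$\kk j$, so it escapes until time $\tc$ with probability about
$e^{-\kk j\eps}$. We follow the density $\Theta$ of restricted vertices that
will not escape. These vertices drive the growth of $\alpha$, and this leads
to $\kk\alpha\eps\approx\gb/(2\Theta)$. So, per unit of clock time, $\Theta$
loses roughly $e^{-\gb/(2\Theta)}$, which gives the double logarithm.

To make this precise, define, for $r>0$ and $s\ge0$,
\[
 \Theta_{r,s}(t):=\sum_j\nu_j(t)\bigl(1-e^{-j(r\eps+s)}\bigr),\qquad
 \Theta:=\Theta_{\kk,0}.
\]
These functions are locally Lipschitz on $[0,\tc)$. Statements about their
derivatives hold almost everywhere.

\begin{lemma}\label{Llyap}
\textup{(i)} We have $\mathrm d\Theta/\mathrm d\gs\ge-\gb e^{-\kk\alpha\eps}$.

\textup{(ii)} If $r>\kk$, and $\eps$ and $s$ are small enough in terms of
$r$, then
\[
 \mathrm d\Theta_{r,s}/\mathrm d\gs\le-\gb e^{-\alpha(r\eps+s)}.
\]

\textup{(iii)} If $t'<t\le\tc$, then
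\[
 \theta_t(\alpha(t'))\ge\sum_j\nu_j(t')\bigl(1-e^{-\kk j(t-t')}\bigr).
\]
\end{lemma}

\begin{proof}
Let $w_j(t)$ be weights that are non-decreasing in $j$, with $w_0=0$. Then
$\sum_j\nu_jw_j=\sum_k\theta_t(k)(w_k-w_{k-1})$. By \eqref{flux},
\begin{equation}\label{weights}
 \frac{\mathrm d}{\mathrm dt}\sum_j\nu_jw_j=\sum_j\nu_j(\dot w_j+jA_j),
\end{equation}
where
\[
 A_j:=\sum_{k=j+1}^{\alpha}
 \Bigl(\kk+\frac2g\theta_t(k-j)\Bigr)(w_k-w_{k-1})\ge\kk(w_\alpha-w_j).
\]

(i): Take $w_j=1-e^{-\kk j\eps}$. Then $\dot w_j=-\kk j(1-w_j)$, so
\eqref{weights} is at least $-\kk\xi(1-w_\alpha)$. Now use
$\mathrm d\gs=\xi\dd t/g$ and $g\kk=\gb$.

(ii): Take $w_j=1-e^{-j(r\eps+s)}$. By Lemma~\ref{Ljump} we may fix $k_0$
such that $r':=\kk+2\theta_{\tc}(k_0)/g<r$. Then
\[
 A_j\le r'(w_\alpha-w_j)+\lambda(w_{j+k_0}-w_j)
 \le r'(w_\alpha-w_j)+\lambda k_0(r\eps+s)(1-w_j).
\]
Also $\dot w_j=-rj(1-w_j)$. If $\lambda k_0(r\eps+s)\le r-r'$, then
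\eqref{weights} is at most $-r'\xi(1-w_\alpha)\le-\kk\xi(1-w_\alpha)$.

(iii): Let $k=\alpha(t')$. At time $u\in[t',t)$, take
$w_j=1-e^{-\kk j(t-u)}$ for $j<k$, and $w_j=1$ for $j\ge k$. Then
$w_\alpha=1$, so \eqref{weights} is non-negative. As $u\to t$, the sum
$\sum_j\nu_jw_j$ tends to $\theta_t(k)$.
\end{proof}

\begin{lemma}\label{Llive}
As $t\nearrow\tc$,
\[
 \xi\sim\alpha\Theta,\qquad
 \eps\sim\frac{g}{2\alpha\Theta},\qquad
 \Theta\sim\frac{\gb}{2\log\gs}.
\]
\end{lemma}

\begin{proof}
We begin with three observations. First, $\Theta\to0$, because
$\Theta\le\theta_{\tc}(k)+\kk k\eps$ for every $k$. Second,
\begin{equation}\label{time}
 \eps=g\int_\gs^\infty\frac{\mathrm d\gs'}{\xi(\gs')}.
\end{equation}
As $\xi=o(\alpha)$ and $\alpha\asymp e^{2\gs}$, it follows that
$\alpha\eps\to\infty$. Third, concavity gives
\begin{equation}\label{conc}
 \Theta\le\Theta_{r,0}\le(r/\kk)\Theta,\qquad r>\kk .
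\end{equation}
By Lemma~\ref{Llyap}(ii), $\Theta_{r,0}$ is eventually decreasing. Letting
$r\searrow\kk$, we obtain
\begin{equation}\label{almost}
 \sup_{t\le t'<\tc}\Theta(t')\le(1+o(1))\Theta(t).
\end{equation}

\emph{Lower bound on $\Theta$.}
For $j\le\alpha$ we have
$1-e^{-\kk j\eps}\ge(j/\alpha)(1-e^{-\kk\alpha\eps})$. Hence
\begin{equation}\label{xiup}
 \xi\le(1+o(1))\alpha\Theta .
\end{equation}
By Theorem~\ref{Tprofile}, $\alpha e^{-2\gs}$ tends to a positive limit. So
\eqref{time}, \eqref{almost} and \eqref{xiup} give
$\eps\ge(1-o(1))g/(2\alpha\Theta)$. Lemma~\ref{Llyap}(i) now yields
\begin{equation}\label{dlow}
 \frac{\mathrm d\Theta}{\mathrm d\gs}
 \ge-\gb\exp\Bigl(-(1-o(1))\frac{\gb}{2\Theta}\Bigr).
\end{equation}
For $0<b<\gb/2$, the derivative of $e^{b/\Theta}$ with respect to $\gs$ is
therefore eventually at most $1$. Thus $\liminf\Theta\log\gs\ge\gb/2$. We
also see from \eqref{dlow} that
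\begin{equation}\label{slow}
 \mathrm d\log\Theta/\mathrm d\gs\ge-o(1).
\end{equation}

\emph{Asymptotics of $\xi$ and $\eps$.}
Fix $\eta\in(0,\frac12)$, and define $t_2<t_1<t$ by
\[
 \tc-t_1=(1+\eta)\eps,\qquad \tc-t_2=(\tc-t_1)/\eta .
\]
Then $t_1-t_2=(1-\eta)(\tc-t_2)$. By Lemma~\ref{Llyap}(iii), concavity and
\eqref{almost},
\[
 \theta_{t_1}(\alpha(t_2))\ge(1-\eta)\Theta(t_2)\ge(1-\eta-o(1))\Theta(t_1).
\]
Apply Lemma~\ref{Llyap}(iii) again, keeping only the terms with
$j\ge\alpha(t_2)$. Since $\alpha(t_2)(t-t_1)\to\infty$, we get
\begin{equation}\label{layer}
 \theta_t(\alpha(t_1))\ge(1-\eta-o(1))\Theta(t_1).
\end{equation}

Take first $\eta=\frac14$. Then \eqref{count} and \eqref{layer} show that
$\alpha(t_1)\Theta(t_1)(\tc-t_1)$ is bounded. Here $t_1$ is an arbitrary
time close to $\tc$. So $\xi\eps=O(1)$, by \eqref{xiup}.

For general $\eta$, it follows that
$\gs(t)-\gs(t_1)\le\xi(t)\eta\eps/g\le C\eta$, with $C$ independent of
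$\eta$. By Theorem~\ref{Tprofile}, \eqref{layer} and \eqref{almost},
\[
 \xi(t)\ge\alpha(t_1)\,\theta_t(\alpha(t_1))
 \ge(1-\eta-o(1))\,e^{-2C\eta}\,\alpha(t)\Theta(t).
\]
Since $\eta$ is arbitrary, this and \eqref{xiup} give $\xi\sim\alpha\Theta$.
Inserting this in \eqref{time}, and using \eqref{almost} and \eqref{slow},
we obtain $\eps\sim g/(2\alpha\Theta)$.

\emph{Upper bound on $\Theta$.}
Fix $r>\kk$. By Lemma~\ref{Llyap}(ii), the formula for $\eps$ and
\eqref{conc},
\[
 \frac{\mathrm d\Theta_{r,0}}{\mathrm d\gs}
 \le-\gb\exp\Bigl(-(1+o(1))\frac{r^2}{\kk^2}\,
 \frac{\gb}{2\Theta_{r,0}}\Bigr).
\]
For $b>(r/\kk)^2\gb/2$, the derivative of $e^{b/\Theta_{r,0}}$ is therefore
eventually at least $1$. So $\limsup\Theta\log\gs\le b$. Let $r\searrow\kk$
and $b\searrow\gb/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttail}]
Lemma~\ref{Llyap}(iii) gives $\theta_{\tc}(\alpha(t))\ge\Theta(t)$.

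For an upper bound, fix $r>\kk$ and $\eta>0$. Take $t$ close to $\tc$, and
put $k:=\alpha(t)$ and $s:=\eta(\tc-t)$. For $t\le t'<\tc$,
Lemma~\ref{Llyap}(ii) and concavity give
\[
 \theta_{t'}(k)(1-e^{-ks})\le\Theta_{r,s}(t')\le\Theta_{r,s}(t)
 \le\frac{r+\eta}\kk\,\Theta(t).
\]
Let $t'\to\tc$, and note that $ks\to\infty$ as $t\to\tc$. As $r$ and $\eta$
are arbitrary,
\[
 \theta_{\tc}(\alpha(t))\sim\Theta(t)\sim\frac{\gb}{2\log\gs}.
\]
By \eqref{nogap}, every large $k$ lies between two values of $\alpha$ taken
at clock times $\frac12\log k+O(1)$. The theorem follows from the
monotonicity of $\theta_{\tc}$ and Lemma~\ref{Ljump}.
\end{proof}

\section{Behaviour near the threshold}\label{Sthr}

In the subcritical case, all that remains is to convert clock time to real
time.

\begin{theorem}\label{Tsub}
As $\eps\searrow0$,
\[
 \chi(\tc-\eps)\sim2v_*g\,\frac{\log\log(1/\eps)}\eps,\qquad
 \alpha(\tc-\eps)\sim\frac g{1-g}\,\frac{\log\log(1/\eps)}\eps,
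\]
and $\xi(\tc-\eps)\sim g/(2\eps)$.
\end{theorem}

\begin{proof}
Lemma~\ref{Llive} gives $\xi\eps\to g/2$ and $\alpha\eps\sim(g/\gb)\log\gs$.
Since $\alpha\asymp e^{2\gs}$, we have $\log(1/\eps)\sim2\gs$, and so
$\log\gs\sim\log\log(1/\eps)$. The formula for $\chi$ follows from
Theorem~\ref{Tprofile}.
\end{proof}

Above the threshold, the giant component grows by absorbing the tail of the
critical distribution.

\begin{theorem}\label{Tsup}
As $\eps\searrow0$,
\[
 \rho(\tc+\eps)=1-g+(1+o(1))\frac{1-g}{2\log\log(1/\eps)} .
\]
\end{theorem}

\begin{proof}
Recall that $\rho(t)=\gb+\theta_t(\infty)$. By \eqref{flux2},
\[
 \theta_{\tc+\eps}(\infty)\le\theta_{\tc+\eps}(k)
 \le\theta_{\tc}(k)+\lambda k\eps .
\]
Taking $k=\lceil\eps^{-1/2}\rceil$, we obtain the upper bound from
Theorem~\ref{Ttail}.

For $l>k$ and $t\ge\tc$, \eqref{flux2} also gives
\[
 \dot\theta_t(l)\ge\kk k\bigl(\theta_t(k)-\theta_t(l)\bigr)
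 \ge\kk k\bigl(\theta_{\tc}(k)-\theta_t(l)\bigr).
\]
Hence $\theta_{\tc+\eps}(l)\ge\theta_{\tc}(k)(1-e^{-\kk k\eps})$. Let
$l\to\infty$ and take $k=\lceil\eps^{-2}\rceil$.
\end{proof}

\begin{remark}\label{Rsusq}
By \eqref{growth} and Theorem~\ref{Tsup}, the integral of $\susq$ over
$[\tc,\tc+\eps]$ is of order $1/\log\log(1/\eps)$. So $\susq(\tc+\eps)$ is
not $O(\eps^{-c})$ for any $c<1$. This rules out the exponent $3-\tau<1$
predicted for $\susq$ in \cite{CLHK}.
\end{remark}

\section{The restricted Erd\H os--R\'enyi model}\label{Svar}

In the variant of \cite{CLHK}, the components are listed in increasing order
of size. The restricted set is the union of the shortest initial segment of
this list that contains at least $\lfloor gn\rfloor$ vertices. Thus it never
splits a component.

\begin{theorem}\label{Tvar}
In the restricted Erd\H os--R\'enyi model, $N_k(G_{tn})/n$ converges in
probability for all $k$ and $t$. For $t\le\tc$ the limits are the same as in
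the half-restricted process. With these limits in place of $\rho_k$,
Lemma~\ref{Lgiant}, Theorems \ref{Tprofile}, \ref{Ttail}, \ref{Tsub} and
\ref{Tsup}, and Remark~\ref{Rsusq} all hold.
\end{theorem}

\begin{proof}
While all restricted vertices lie in components of bounded order, the number
of them in components of each order is the same under the two definitions,
up to $O(1)$. So \eqref{nk} and the first part of Lemma~\ref{Lgiant} hold as
before for $t<\tc$. Since one step changes $N_k$ by at most $2k$, \eqref{nk}
holds at $\tc$ too. This covers all the statements about $t\le\tc$.

Fix $k$ and put $\eta:=\theta_{\tc}(k)/3>0$. Whp, at step $\tc n$, more than
$(\gb+2\eta)n$ vertices lie in components of order at least $k$. The merging
argument in Lemma~\ref{Lgiant} shows that whp $L_1>(\gb+\eta)n$ after at
most $2n/(k\eta^2)$ further steps. By Theorem~\ref{Ttail},
$k\eta^2\to\infty$ as $k\to\infty$. So, at any fixed time $t>\tc$, whp the
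components other than the largest together have fewer than
$\lfloor gn\rfloor$ vertices.

From then on every vertex is restricted. The differential equation method
shows that, for $t>\tc$, the limits solve
\[
 \dot\rho_k=k\sum_{i+j=k}\rho_i\rho_j-2k\rho_k,
\]
starting from $\rho_k(\tc)$. Hence
$\dot\theta_t(k)=2\sum_{j<k}j\rho_j(1-\rho_{<k-j})$, and \eqref{flux2} holds
with $\kk$ and $\lambda$ replaced by $2\gb$ and $2$. The proofs of the
statements about $t>\tc$ used the differential equations only through
\eqref{flux2} and the positivity of $\rho_1$, so they apply unchanged.
\end{proof}

\end{document}
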